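# The $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\mathbb R)$ Turaev–Viro state integral is independent of the angled triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ming, Sun, Wu and Yang defined Turaev–Viro type state integrals for hyperbolic 3-manifolds with totally geodesic boundary. They proved invariance and a volume formula for Kojima ideal triangulations, and conjectured that all ideal triangulations with an angle structure give the same value. We prove this conjecture. Their asymptotic formula therefore holds for every such triangulation.

## 1. Introduction

The invariance of a Turaev–Viro state sum is checked one Pachner move at a time. For state integrals [AK, KLV] this argument breaks down. The integral converges when the triangulation has an angle structure, but a path of moves between two such triangulations may pass through divergent integrals.

Liu, Ming, Sun, Wu and Yang [L1] built a state integral $\mathrm{TV}_b(M,\mathcal T)$ from the $6j$-symbols of the modular double of $\mathrm U_q\mathfrak{sl}(2;\mathbb R)$. For a hyperbolic manifold $M$ with totally geodesic boundary, they connected any two Kojima triangulations through angled triangulations. This defines an invariant $\mathrm{TV}_b(M)$, whose asymptotics they expressed through volume and torsion. In [L1, Section 1.3] they conjectured that every angled triangulation computes $\mathrm{TV}_b(M)$.

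Later work treats the asymptotics of a single symbol [L2, MY] and cusped manifolds [L3]. In [L3], invariance is proved for a single move between two angled triangulations.

We prove the conjecture of [L1], allowing the intermediate integrals to diverge. Section 2 contains preliminaries. Section 3 proves a Fubini theorem for solutions of $q$-difference systems. Section 4 attaches weights to links in the double of $M$, and Section 5 uses them to prove the main theorem.

### 1.1. Invariance and asymptotics

Let $b>0$ and $Q=b+b^{-1}$. Let $\mathcal T$ be an ideal triangulation with edge set $E$, and color the edge $e$ by $\frac Q2+\mathbf iP_e$. Write $\{P_\Delta\}_b$ for the $b$-$6j$ symbol of a tetrahedron $\Delta$, and put
$$\rho(P)=4\sinh(2\pi bP)\sinh(2\pi P/b),\qquad F_{\mathcal T}=\prod_{e}\frac{\rho(P_e)}2\prod_\Delta\{P_\Delta\}_b .$$
The function $F_{\mathcal T}$ is even in each variable and unchanged by $b\mapsto b^{-1}$. The state integral of [L1] is $\mathrm{TV}_b(M,\mathcal T)=\int_{\mathbb R^E}F_{\mathcal T}\,dP$.

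Six positive numbers on the edges of a tetrahedron are *hyperideal angles* if their sum at each vertex is less than $\pi$. An *angle structure* gives each tetrahedron hyperideal angles, with total angle $2\pi$ around each edge.

**Theorem 1.1.** *Let $\mathcal T_1$ and $\mathcal T_2$ be ideal triangulations of a compact 3-manifold $M$ that both admit angle structures. Then $\mathrm{TV}_b(M,\mathcal T_1)=\mathrm{TV}_b(M,\mathcal T_2)$ for all $b>0$.*

Kojima triangulations admit angle structures [L1, Section 2.8]. Hence the main theorem of that paper, [L1, Theorem 1.9], extends as follows.

**Corollary 1.2.** *Let $M$ be a hyperbolic 3-manifold with totally geodesic boundary, and let $\mathcal T$ be any ideal triangulation of $M$ that admits an angle structure. Then $\mathrm{TV}_b(M,\mathcal T)=\mathrm{TV}_b(M)$, and as $b\to0$,*
$$\mathrm{TV}_b(M,\mathcal T)=(2\mathbf i)^{\frac{\chi(M)}2}\frac{e^{-\frac{\mathrm{Vol}(M)}{\pi b^2}}}{\sqrt{\pm\mathrm{Tor}(DM,\mathrm{Ad}_{\rho_{DM}})}}\big(1+O(b^2)\big).$$

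The triangulation need not be geometric, so the hyperbolic structure need not give a saddle point on the contour of integration.

### 1.2. Method

By a theorem of Makovetskii [Ma] (see [Am, Theorem 3.1]), some triangulation $\mathcal T$ is obtained from each of $\mathcal T_1$ and $\mathcal T_2$ by 2-3 and 0-2 moves. The two state integrals are then two iterated integrals of $F_{\mathcal T}$, which is in general not integrable.

The function $F_{\mathcal T}$ satisfies two commuting holonomic systems of difference equations, with steps $\mathbf ib$ and $\mathbf i/b$. Theorem 3.4 shows that two orders of integration agree if one system regularizes the first order and the other regularizes the second. To check this hypothesis, we interpret the insertions $\cosh(2\pi bP_e)$ as links in the double of $M$. We estimate their weights for small $b$ and then continue analytically in $b$.

Several tools have earlier sources. Meromorphic continuation by holonomic systems is due to Bernstein [Be], and to Sabbah [Sa] for $q$-difference equations. Garoufalidis and Kashaev [GK] used meromorphic continuation across Pachner moves for the 3D index. Matrices of state integrals with the two kinds of insertions appear in [GGM, GW].

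### 1.3. Outlook

The authors of [L1] also expect the same value for any triangulation whose integral converges absolutely. We do not decide whether absolute convergence can occur without an angle structure. They also explain that Theorem 1.1, combined with a decay estimate that they announce, implies Casson's volume inequality. We neither use nor prove that estimate. The cusped case [L3] is not treated here.

## 2. Preliminaries

### 2.1. The $b$-$6j$ symbols

The double sine function satisfies $S_b(z+b^{\pm1})=2\sin(\pi b^{\pm1}z)S_b(z)$ and
$$S_b(\tfrac Q2+\mathbf ix)\sim e^{\pm\pi\mathbf i(x^2/2+\mathrm{const})}\qquad(\mathrm{Re}\,x\to\pm\infty).\tag{2.1}$$
This is uniform for bounded $\mathrm{Im}\,x$, and locally uniform for complex $b$ near $(0,\infty)$.

For six edge labels $P$, let $t_1,\dots,t_4$ be the sums over the faces. Let $q_1,q_2,q_3$ be the sums over the quadrilaterals, and let $q_4=0$. Put
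$$u(P)=\int_{\mathbb R}\prod_{i=1}^4S_b\big(\tfrac Q4+\mathbf i(v-t_i)\big)\prod_{j=1}^4S_b\big(\tfrac Q4+\mathbf i(q_j-v)\big)\,dv .$$
For a face with labels $P_1,P_2,P_3$ and sum $t$, put
$$\theta^{-1}=S_b(\tfrac Q2-\mathbf it)\prod_{k=1}^3S_b\big(\tfrac Q2+\mathbf i(t-2P_k)\big).$$
Then $\{P\}_b=u(P)\prod_{\text{faces}}\theta^{1/2}$, and so $F_{\mathcal T}=\prod_e\frac\rho2\prod_f\theta\prod_\Delta u$.

We use the following facts from [L1, Section 1.1 and Propositions 4.2, 6.1, 6.6]. The last two go back to [PT].

* **(B1)** $\{P\}_b$ is even in each variable.
* **(B2)** For hyperideal angles $\vartheta$ and real $P$, we have $|\{P\}_b|\le C_be^{-Q\sum\vartheta_k|P_k|}$, with $C_b$ locally bounded in $b$.
* **(B3)** For a bipyramid, $\int_{\mathbb R}\frac\rho2\,\theta\theta\theta\,uuu\,dP=\theta\,uu$. The factors $\theta$ belong to the inner faces.
* **(B4)** If $P$ and $X$ label opposite edges, then $\int_0^\infty\rho(P)\{P,X,\dots\}_b\{P,Y,\dots\}_b\,dP=\delta(X-Y)/\rho(X)$ for $X,Y>0$.

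### 2.2. Holonomic modules

Let $\Bbbk$ be a field of characteristic zero, and let $q\in\Bbbk^\times$ not be a root of unity. The quantum torus $\mathcal A=\mathcal A_n$ has generators $x_e^{\pm1},m_e^{\pm1}$ for $1\le e\le n$. They satisfy $m_ex_e=q^{-1}x_em_e$, and all other pairs commute. Put $\delta_e=m_e-1$. When $e$ is fixed, $\mathcal A'$ denotes the algebra of the other variables.

A finitely generated module is *holonomic* if the words of length at most $N$, applied to its generators, span a space of dimension $O(N^n)$. An element is holonomic if it generates such a module. Holonomic modules are cyclic and are closed under subquotients and extensions. If $\mathcal M$ is holonomic, then $\mathcal M/\delta_e\mathcal M$ is holonomic over $\mathcal A'$. See [Sa] and [GL, Section 4].

**Lemma 2.1.**

1. *A module that is torsion over each of the $2^n$ rings $\Bbbk[\xi_1,\dots,\xi_n]$, with $\xi_e\in\{x_e,m_e\}$, is zero.*
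2. *Let $v$ be holonomic. Let $(V,t)$ be $(\mathcal A'[m_e^{\pm1}]v,\ \delta_e)$ or $(\mathcal A'[m_e^{\pm1},x_e^{-1}]v,\ x_e^{-1})$. If $t$ is injective on $V$, then $V/tV$ has growth $O(N^{n-1})$.*
3. *If $v$ is holonomic, there are nonzero polynomials $p$ and $p_e$ with*
$$p(m)v\in\sum_{i\ge1}x_e^{-i}\,\Bbbk[m^{\pm1}]v,\qquad p_e(m_e)v\in x_e^{-1}\mathcal A'[m_e^{\pm1},x_e^{-1}]v.$$
*The same holds with $x_e$ in place of $x_e^{-1}$.*

*Proof.* (1) Localize at the nonzero polynomials in $\xi_1,\dots,\xi_{n-1}$ and extend scalars to the algebraic closure. The result is a sum of generalized eigenspaces of $m_n$, which $x_n$ permutes freely. It is also $x_n$-torsion, so it is zero. Thus the module is torsion over every $\Bbbk[\xi_1,\dots,\xi_{n-1}]$, and we induct.

(2) Let $V_N$ be the span of the words of length at most $N$ applied to $v$. Let $d_N$ be the dimension of its image in $V/tV$. Then $d_N$ is nondecreasing and $d_N\le\dim V_N-\dim V_{N-1}$. Hence $Nd_N\le\dim V_{2N}=O(N^n)$.

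(3) The algebra generated by $m$ and $x_e$ has growth $N^{n+1}$. So a nonzero element of it kills $v$, which gives the first relation. Suppose the second relation fails. Then the class of $v$ in $V/x_e^{-1}V$ generates a nonzero module over $\mathcal A'\otimes\Bbbk(m_e)$. By (1), this module has growth at least $N^{n-1}$ over $\Bbbk(m_e)$. So $V/x_e^{-1}V$ has growth at least $N^n$ over $\Bbbk$, contradicting (2). ∎

By iteration, we may require in (3) that only the powers $x_e^{-i}$ with $i\ge N$ occur, for any given $N$.

### 2.3. Distributions

Let $\mathcal S$ be the space of entire functions $g$ on $\mathbb C^n$ such that
$$\|g\|_K=\sup_{|\mathrm{Im}\,z|\le K}|g(z)|e^{K|\mathrm{Re}\,z|}<\infty\quad\text{for all }K.$$
A *distribution* is an element of the dual space $\mathcal S'$. Write $G\lesssim e^{\omega(P)}$ if there are $C$ and $K$ such that $|\langle G,g(\cdot-P)\rangle|\le C\|g\|_Ke^{\omega(P)}$ for all $g\in\mathcal S$ and $P\in\mathbb R^n$.

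Every distribution is $\lesssim e^{C|P|}$ for some $C$, and imaginary shifts preserve bounds. The identity $1=\int e^{-\pi(z-a)^2}da$ lets us integrate and convolve distributions whenever their bounds are integrable. We say that $G$ *decays at rate $K$ in $P_e$* if $G\lesssim e^{-K|P_e|+C|P'|}$ for some $C$. Here $P'$ denotes the other variables.

Fix $b$ with $b^2$ irrational. The operators
$$x_eG=e^{2\pi bP_e}G,\qquad m_eG=G|_{P_e\mapsto P_e-\mathbf ib}$$
give an action of $\mathcal A$ on $\mathcal S'$ with $q=e^{2\pi\mathbf ib^2}$. (This $q$ is the square of the one in [L1].) Replacing $b$ by $b^{-1}$ gives an algebra $\tilde{\mathcal A}$, with generators $\tilde x_e,\tilde m_e$, that commutes with $\mathcal A$. A distribution is *bi-holonomic* if it is holonomic for both algebras. A Fourier transform in $P_e$ exchanges $x_e$ with $m_e^{\pm1}$ and $\tilde x_e$ with $\tilde m_e^{\pm1}$.

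For real $\sigma\notin b^{-1}\mathbb Z$, let $\kappa_\sigma$ be the inverse Laplace transform of $(e^{2\pi\mathbf ibs}-1)^{-1}$ along $\mathrm{Re}\,s=\sigma$. Then $\kappa_\sigma\lesssim e^{-2\pi\sigma P-\epsilon|P|}$ for some $\epsilon>0$.

**Lemma 2.2.**

1. *On distributions $\lesssim e^{-2\pi\sigma P_e+C|P'|}$, convolution with $\kappa_\sigma$ is inverse to $\delta_e$.*
2. *Suppose $H$ decays at rate $K$ in $P_e$, and $\int P_e^ie^{2\pi lP_e/b}H\,dP_e=0$ for $0\le i<r$ and all integers $l$ with $2\pi|l|/b<K$. Then $H=\delta_e^rH'$, where $H'$ decays at every rate less than $K$.*

*Proof.* Part (1) is immediate. For (2), take $H'=\kappa_\sigma^{*r}*H$ with $2\pi|\sigma|<K$. When $\sigma$ crosses $l/b$, the kernel $\kappa_\sigma^{*r}$ changes by a combination of the functions $P^ie^{-2\pi lP/b}$ with $i<r$. So $H'$ does not depend on $\sigma$. ∎

## 3. A Fubini theorem for bi-holonomic distributions

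### 3.1. The Laplace transform

Let $G\lesssim e^{C|P|}$ be $\mathcal A$-holonomic. By Lemma 2.1(3), for each $N$ there is a nonzero polynomial $p$ with $p(m)G\lesssim e^{C|P|-N|P_e|}$ for every $e$. So $p(m)G$ can be made to decay at any prescribed rate in all directions. The formula
$$\widehat G(s)=\frac1{p(e^{2\pi\mathbf ibs})}\int e^{2\pi s\cdot P}\,p(m)G\;dP$$
therefore defines a meromorphic function on $\mathbb C^n$, independent of $p$. For bi-holonomic $G$, the construction with $\tilde{\mathcal A}$ gives the same function.

The operator $m$ acts on $\widehat G$ by multiplication by $e^{2\pi\mathbf ibs}$, which we also denote by $m$. The transform of $x^k\tilde x^lG$ is $\widehat G(s+kb+l/b)$. Moreover, $\widehat G=0$ exactly when a nonzero polynomial in $m$ kills $G$.

Call $s\in\mathbb R^n$ *good* for $G$ if $e^{2\pi s\cdot P}p(m)G\lesssim e^{-\epsilon|P|}$ for some $\epsilon>0$ and some $p$ with $p(e^{2\pi\mathbf ibs})\ne0$. The good points form an open dense set, and $\widehat G$ is holomorphic at each of them. The point $s$ is good for $x^k\tilde x^lG$ exactly when $s+kb+l/b$ is good for $G$.

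For bi-holonomic $G$, consider the matrix
$$\big(\widehat G(s+kb+l/b)\big)_{k,l\in\mathbb Z^n},$$
with rows $r_k$ and columns $c_l$. By Lemma 2.1(3), it has finite rank over the field of meromorphic functions. Choose index sets $I,J\subset\mathbb Z^n$ giving a nonzero minor $D(s)$ of maximal size.

**Lemma 3.1.** *Let $H$ be $\mathcal A$-holonomic, and suppose that $(\widehat H(s+l/b))_l=\sum_{i\in I}\alpha_i(s)r_i$ with meromorphic $\alpha_i$. Then each $\alpha_i$ is a rational function of $m$.*

*Proof.* By uniqueness, $\alpha_i$ has period $1/b$ in each variable. By Cramer's rule, $\alpha_i=D_i/D$ for another determinant $D_i$.

Restrict to a generic coordinate line, with coordinate $s=\xi+\mathbf iy$. In each vertical strip, $D$ and $D_i$ are holomorphic and $O(e^{C|y|})$ for large $|y|$. The maximal minors of a matrix form a matrix of rank one, so
$$D(s)D(s+b+b^{-1})=D(s+b)D(s+b^{-1}).$$
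For large $y$, put
$$\Lambda(y)=\int_0^b\!\!\int_0^{1/b}\log|D(\xi_0+\xi_1+\xi_2+\mathbf iy)|\,d\xi_2\,d\xi_1.$$
By the identity above, the same integral of $\partial_\xi^2\log|D|$ vanishes. Hence $\Lambda''$ counts the zeros of $D$ in $\xi_0<\xi<\xi_0+Q$, with a positive continuous weight depending only on $\xi$.

So $\Lambda$ is convex, and $\Lambda\le Cy$. It follows that $\Lambda''$ has finite mass and that $\Lambda\ge-C'y$. Since $\xi_0$ is arbitrary, $D$ has no zeros high up in any vertical strip. Harnack's inequality, applied to $Cy-\log|D|$, now gives $|D|\ge e^{-C''y}$. The same holds as $y\to-\infty$.

Thus, on almost every coordinate line, $\alpha_i$ is meromorphic in $m_e$ at $0$ and at $\infty$. A meromorphic function that is rational in each variable separately is rational. ∎

In particular, rows that are independent over $\mathbb C(m)$ are independent over the meromorphic functions. The same holds for columns and $\mathbb C(\tilde m)$.

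**Proposition 3.2.** *Let $G$ and $H$ be bi-holonomic. If every element of $\tilde{\mathcal A}$ that kills $G$ also kills $H$, then $H\in\mathcal AG$.*

*Proof.* Each column for $G$ is a $\mathbb C(\tilde m)$-combination of the columns in $J$. After multiplication by a polynomial in $\tilde m$, such a relation kills $G$, and hence $H$. So $(\widehat H(s+l/b))_l$ lies in the span of the rows $r_i$.

By Lemma 3.1, $p(m)H\in\mathcal AG$ for some $p\ne0$. Therefore $(\mathcal AH+\mathcal AG)/\mathcal AG$ is torsion over $\mathbb C[m]$. Apply this to all partial Fourier transforms of $G$ and $H$, and use Lemma 2.1(1). ∎

### 3.2. Regularized integration

Call $G$ *$q$-nonresonant* in $P_e$ if, for each $K$, there is a polynomial $p$ with $p(1)=1$ such that $p(m_e)G$ decays at rate $K$ in $P_e$. In that case put
$$\pi_eG=\int p(m_e)G\,dP_e.$$
This does not depend on $p$. It is the ordinary integral if $G$ itself decays.

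Nonresonant distributions are stable under $\tilde{\mathcal A}$, $\mathcal A'$ and $m_e^{\pm1}$. By Lemma 2.2(1), $\delta_e$ is injective on them. The map $\pi_e$ commutes with $\mathcal A'$ and $\tilde{\mathcal A}'$, and it kills $\delta_eG$ and $\tilde\delta_eG$.

**Lemma 3.3.** *Let $G$ be bi-holonomic and $q$-nonresonant in $P_e$.*

1. *$\pi_e(\tilde{\mathcal A}G)$ is a holonomic $\tilde{\mathcal A}'$-module, and $\pi_eG$ is bi-holonomic.*
2. *An open dense subset of the real hyperplane $s_e=0$ is good for $G$, and $\widehat{\pi_eG}=\widehat G|_{s_e=0}$.*
3. *If $y\in\mathcal A'$ kills $\pi_e(\tilde{\mathcal A}G)$, then $yG\in\delta_e\mathcal AG$.*

*Proof.* Let $V=\mathcal A'[m_e^{\pm1}]G$.

(1) The modules $\pi_e(\tilde{\mathcal A}G)$ and $\mathcal A'\pi_eG$ are quotients of $\tilde{\mathcal A}G/\tilde\delta_e\tilde{\mathcal A}G$ and $V/\delta_eV$ respectively. The first is holonomic by Section 2.2, and the second by Lemma 2.1(2).

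(2) We may assume that $G$ decays in $P_e$. Choose $p$ with $p(m)G\lesssim e^{-2K|P|}$, and write $p=\delta_e^rp'$ with $p'|_{m_e=1}\neq0$. By Lemma 2.2(1), $p'G=\kappa_\sigma^{*r}*pG$ for small $\sigma$ of either sign. Hence $p'G\lesssim e^{-\epsilon|P_e|-K|P'|}$. Since $K$ is arbitrary, both claims follow.

(3) Let $g\in\tilde{\mathcal A}G$. Then $\pi_e(\tilde x_e^lyg)=0$ for all $l$. Choose $p=1+\delta_ep_1$ such that $p(m_e)yg$ decays at rate $K$. By Lemma 2.2(2), $p(m_e)yg=\delta_eH'$. So $h=H'-p_1yg$ solves $\delta_eh=yg$, and $ph$ decays at every rate less than $K$. By Lemma 2.2(1), $h$ does not depend on $K$. Thus it is the unique nonresonant solution.

By uniqueness, $g\mapsto h$ is $\tilde{\mathcal A}$-linear. Now take $g=G$. Every element of $\tilde{\mathcal A}$ that kills $G$ kills $h$.

If $a\in\mathcal A'$ and $ayG\in\delta_eV$, then $ah\in V$, because $\delta_e$ is injective. So $\mathcal A'h$ has growth $O(N^{n-1})$ modulo $\mathcal AG$. Modulo $\mathcal AG$, the module $\mathcal Ah$ is spanned by the spaces $x_e^k\mathcal A'h$. Hence $h$ is bi-holonomic, and Proposition 3.2 gives $h\in\mathcal AG$. ∎

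### 3.3. The theorem

Let $F$ be bi-holonomic. For an ordering $P_1,\dots,P_n$ of the variables, put $\mathcal G_n=\tilde{\mathcal A}F$ and $\mathcal G_{j-1}=\pi_j\mathcal G_j$. The ordering is *$q$-admissible* if, for each $j$, all elements of $\mathcal G_j$ are $q$-nonresonant in $P_j$. It then defines a functional $\mathcal I=\pi_1\cdots\pi_n$ on $\tilde{\mathcal A}F$. Exchanging the two algebras defines *$\tilde q$-admissible* orderings and a functional $\tilde{\mathcal I}$ on $\mathcal AF$.

**Theorem 3.4.** *If one ordering is $q$-admissible and another is $\tilde q$-admissible, then $\mathcal I(F)=\tilde{\mathcal I}(F)$.*

*Proof.* Let $\mathcal O$ be the ring of holomorphic germs at $s=0$. Let $\mathcal H$ and $\tilde{\mathcal H}$ be the $\mathcal O$-spans of the rows and of the columns for $F$. They are paired by $\langle r_k,c_l\rangle=\widehat F(s+kb+l/b)$, and this pairing is perfect over the fraction field.

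By Lemma 3.3(2), $\mathcal I(G)$ is obtained from $\widehat G$ by setting the variables to zero one at a time. The same is true of $\tilde{\mathcal I}$. Hence $\tilde{\mathcal I}$ kills each $\delta_e\mathcal AF$. It also follows that the functionals
$$\ell\Big(\sum f_lc_l\Big)=\sum f_l(0)\,\mathcal I(\tilde x^lF),\qquad\tilde\ell\Big(\sum f_kr_k\Big)=\sum f_k(0)\,\tilde{\mathcal I}(x^kF)$$
are well defined on $\tilde{\mathcal H}$ and $\mathcal H$.

Let $L\subset\mathcal H$ be a free submodule of full rank whose dual lattice $L^*$ lies in $\tilde{\mathcal H}$. With dual bases $v_i$ and $v_i^*$, put
$$X(L)=\sum_i\tilde\ell(v_i)\,\ell(v_i^*).$$
This does not depend on the basis. If $L\subset L'\subset\mathcal H$ with $L'$ free, then $X(L')=X(L)$. Write $L(k)=\sum_{i\in I}\mathcal Or_{k+i}$.

**Step 1.** *There is a set $K_1\subset\mathbb Z^n$, with $\{q^k:k\in K_1\}$ Zariski dense, on which $X(L(k))=\tilde{\mathcal I}(F)$.*

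Use the $q$-admissible ordering. Choose a generator $g_j$ of $\mathcal G_j$, with $g_n=F$. Let $I_j,J_j\subset\mathbb Z^j$ and $D_j$ be its index sets and minor, and put $I_0=\{0\}$. For $k,l\in\mathbb Z^n$ put $\sigma=kb+l/b$. A superscript $j$ denotes the first $j$ coordinates. For $i'\in J$, put $h_{j,i'}=\pi_{j+1}\cdots\pi_n(\tilde x^{l+i'}F)$.

We impose three conditions for each $j$.

* (a) $D_j(\sigma^j)\ne0$, and $\sigma^j+ib+i'/b$ is good for $g_j$ for all $i\in I_j$ and $i'\in J_j\cup\{0\}$.
* (b) $0$ is good for $x^{k^j+i}h_{j,i'}$ for all $i\in I_j$ and $i'\in J$.
* (c) $(\sigma^{j-1}+ib,\ l_j/b)+i'/b$ is good for $g_j$ for all $i\in I_{j-1}$ and $i'\in J_j\cup\{0\}$.

Once $l_{j+1},\dots,l_n$ are fixed, (a) and (b) hold for an open dense set of $\sigma^j$. Once $l_j$ is fixed, (c) holds for an open dense set of $\sigma^{j-1}$, by Lemma 3.3(2).

The group $b\mathbb Z+b^{-1}\mathbb Z$ is dense in $\mathbb R$. So we can choose $(k_n,l_n)$, then $(k_{n-1},l_{n-1})$, and so on, always keeping an open box of permitted values for the remaining coordinates of $\sigma$. At each stage there are infinitely many choices of $k_j$. This gives the Zariski density.

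Put $\varphi_0=1$. We construct operators $\varphi_j=\sum_{i\in I_j}a_ix^{k^j+i}$ with $a_i\in\mathbb C$. By Lemma 3.1,
$$\widehat{\varphi_{j-1}g_j}=\sum_{i\in I_j}\alpha_i(m)\,\widehat{x^{k^j+i}g_j}$$
with rational $\alpha_i$. Cramer's rule in the columns $l^j+J_j$, together with (a) and (c), shows that each $\alpha_i$ is regular at $m=1$. Clearing denominators gives an operator
$$Y=a(m)\varphi_{j-1}-\sum_ia_i(m)x^{k^j+i},\qquad a(1)=1,$$
with $\widehat{Yg_j}=0$. By (a) and (c), $0$ is good for $\tilde x^{l^j}Yg_j$. So after multiplying $Y$ by a polynomial equal to $1$ at $m=1$, we have $Yg_j=0$. Hence $Y\mathcal G_j=0$. Define $\varphi_j$ by $a_i=a_i(1)$.

This relation has two consequences. First, repeated use of Lemma 3.3(3) gives $YF\in\sum_e\delta_e\mathcal AF$. Hence $\tilde{\mathcal I}(\varphi_{j-1}F)=\tilde{\mathcal I}(\varphi_jF)$, and so
$$\tilde{\mathcal I}(\varphi_nF)=\tilde{\mathcal I}(F).\tag{3.1}$$
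Second, $Yh_{j,i'}=0$. By (b), $\widehat{\varphi_{j-1}h_{j,i'}}$ is therefore holomorphic at $0$, with value $\widehat{\varphi_jh_{j,i'}}(0)$. By Lemma 3.3(2), this value is also $\widehat{\varphi_{j-1}h_{j-1,i'}}(0)$. Hence
$$\widehat{\varphi_n\tilde x^{l+i'}F}(0)=\mathcal I(\tilde x^{l+i'}F)\qquad(i'\in J).\tag{3.2}$$

By (a), the lattice $L(k)^*$ is spanned by the columns $c_{l+i'}$. So (3.2) says that on $L(k)^*$, the functional $\ell$ is the pairing with $\sum a_ir_{k+i}$, evaluated at $s=0$. Therefore $X(L(k))=\tilde{\mathcal I}(\varphi_nF)$, and (3.1) completes Step 1.

By symmetry, $X(L(k))=\mathcal I(F)$ on a second Zariski dense set $K_2$.

**Step 2.** *There are $k\in K_1$ and $k'\in K_2$ with $X(L(k))=X(L(k'))$.*

Let $U\subset\mathbb R^n$ be an open cube on which the $I\times J$ block is holomorphic and invertible. The rotation by $b$ of $\mathbb R/b^{-1}\mathbb Z$ is minimal. So there is a finite set $B\supset I$ with the following property: for every $k$, there are $k''$ and $l$ with $k''+I\subset k+B$ and $k''b+l/b\in U$. The module $L_k=\sum_{i\in B}\mathcal Or_{k+i}$ then contains $L(k'')$, so $L_k^*\subset\tilde{\mathcal H}$.

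Consider the $\mathbb C[m^{\pm1}]$-modules spanned by the rows indexed by $B$, and by $B\cup(B+e)$ for each unit vector $e$. They are torsion-free, so they are locally free outside an algebraic set $Z$ of codimension at least two. We have $r_{k+i}(s)=r_i(s+kb)$. So by Lemma 3.1, $L_k$ and $L_k+L_{k+e}$ are free whenever $q^k\notin Z$. Thus $X(L_k)$ is constant along any lattice path on which $q^k\notin Z$.

The projection of $Z$ along each coordinate axis lies in a proper subvariety. So for $(q^k,q^{k'})$ outside a proper subvariety, the path from $k$ to $k'$ that changes one coordinate at a time avoids $Z$. Such a pair exists in $K_1\times K_2$. For it, $X(L(k))=X(L_k)=X(L_{k'})=X(L(k'))$. ∎

### 3.4. Continuation in $b$

Let $\mathbb M$ be the field of germs of meromorphic functions of $b$ along $(0,\infty)$. A *family* is a distribution $G(b)$ depending meromorphically on $b$. Precisely, near each $b_0>0$, some $(b-b_0)^NG(b)$ is holomorphic and bounded by a single seminorm. Families form a module over both quantum tori, with coefficients in $\mathbb M$. *Generic* $b$ means $b$ outside a countable set.

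**Lemma 3.5.** *Let $G$ be a family that is $\tilde{\mathcal A}$-holonomic over $\mathbb M$. Suppose that for some $\epsilon>0$ and all small $b$, $G(b)$ decays at rate $\epsilon/b$ in $P_e$. Then $G(b)$ is $\tilde q$-nonresonant in $P_e$ for generic $b$. Its regularized integral is again an $\tilde{\mathcal A}'$-holonomic family.*

*Proof.* Lemma 2.1(3) gives nonzero polynomials $p_N\in\mathbb M[t]$ with the following property. Near a given compact interval of $b$, the family $p_N(\tilde m_e)G$ decays at any prescribed rate once $N$ is large. Normalize $p_N=(t-1)^rp_N'$ with $p'_N(1)=1$.

Let $b_0$ avoid the poles of $G$ and of all the $p_N$. Let $G(b_0)\lesssim e^{C|P|}$, and take $K>C+1$. Choose $b_1<b_0$ so small that $G(b)$ decays at rate $K$ for $b$ near $b_1$. Choose $N$ so that $p_NG$ decays at rate $K$ near $[b_1,b_0]$.

Put $G'=p'_NG$ and $\chi(P_e)=\int_{-\infty}^{P_e}e^{-\pi t^2}dt$. Then $H=\tilde\delta_e^r(\chi G')$ decays at rate $K$, because each difference $\tilde m_e^i\chi-\chi$ has Gaussian decay. Consider the moments
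$$\int P_e^ie^{2\pi kbP_e}H\,dP_e\qquad(i<r,\ \ 2\pi|k|b_0<K).$$
They are meromorphic on $[b_1,b_0]$. They vanish near $b_1$, since $\chi G'$ itself decays there. So they vanish at $b_0$.

By Lemma 2.2(2), $H=\tilde\delta_e^rH'$ at $b_0$, with $H'$ decaying at rate $K-1$. Both $H'$ and $\chi G'$ are $\lesssim e^{C'P_e+C''|P'|}$ for $C<C'<K-1$. So they agree, by Lemma 2.2(1). The same argument applies to $1-\chi$. Hence $G'$ decays at rate $K-1$, which proves nonresonance.

The regularized integral equals $\frac{(-\mathbf ib)^r}{r!}\int P_e^rp_NG\,dP_e$, so it is a family. It is holonomic by Lemma 2.1(2). ∎

## 4. Weights of links in the double

In this section and the next, $b$ is small, depending on the combinatorial data at hand. Constants $C$ and $\epsilon$ do not depend on $b$, while $C_b$ may. Put $c=1/30$. *The strip* is the region where $|\mathrm{Im}\,P_e|\le c/b$ for all $e$.

### 4.1. Discrete and continuous symbols

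Let $[z]=(A^{2z}-A^{-2z})/(A^2-A^{-2})$ and $\langle n\rangle=(-1)^n[n+1]$. For admissible integer colors $n$ on a tetrahedron, put $T_i=t_i(n)/2$ and $Q_j=q_j(n)/2$. For a face with colors $n_1,n_2,n_3$, let $T$ be their half-sum. Define
$$R(n)=\sum_z\frac{(-1)^z[z+1]!}{\prod_{i=1}^4[z-T_i]!\prod_{j=1}^3[Q_j-z]!},\qquad\Theta=\frac{(-1)^T\prod_{k=1}^3[T-n_k]!}{[T+1]!}.$$
The discrete Turaev–Viro weight is $\prod_e\langle n_e\rangle\prod_f\Theta\prod_\Delta R$. We call $n$ *large* if all triangle inequalities hold with a large margin.

Substitute
$$A=e^{\pi\mathbf ib^2/2},\qquad-\tfrac b2n_e=\tfrac Q2+\mathbf iP_e,\qquad-bz=\tfrac{7Q}4+\mathbf iv.\tag{4.1}$$
Then $n_e\mapsto n_e+1$ becomes the shift $\tau_e:P_e\mapsto P_e+\mathbf ib/2$. The functions $\rho/2$ and $\langle n\rangle$ have the same ratio under this shift.

Call a shift of the colors *even* if its sum on each face is even. By the functional equation of $S_b$, the functions $\theta$ and $\Theta$ have the same ratios under even shifts. So do the integrand of $u$ and the summand of $R$, also under $z\mapsto z+1$.

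**Lemma 4.1.** *Suppose $\sum_dr_d(A,A^n)R(n+d)=0$ for all large admissible $n$, where $d$ runs over finitely many even shifts and the $r_d$ are rational. Then $u$ satisfies the same relation under (4.1).*

*Proof.* We use telescoping, as in [WZ]. Let $\mathcal P_N$ be the span of $A^{2jz}$ for $j=-N,-N+2,\dots,N$, over the rational functions in $A$ and $A^n$. Take a large integer $a$ and put $N=7a$. Let $\Phi(z)$ be the summand of $R$ with $T_i-a$ and $Q_j+a$ in place of $T_i$ and $Q_j$. The summand of each $R(n+d)$ is then $\Phi p_d$ with $p_d\in\mathcal P_N$.

For $p\in\mathcal P_{N-2}$, the difference in $z$ of $\Phi\prod_i[z-T_i+a]\,p$ is $\Phi\,\partial p$, where
$$\partial p=[z+2]\prod_{j=1}^3[z-Q_j-a]\;p(z+1)-\prod_{i=1}^4[z-T_i+a]\;p(z).$$
The extreme coefficients cancel because $\sum T_i=\sum Q_j$, so $\partial p\in\mathcal P_N$. Both summation over $z$ and integration over $v$ kill $\Phi\,\partial p$. So it suffices to show that summation is injective on $\mathcal P_N/\partial\mathcal P_{N-2}$.

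Rescale by powers of $A^2-A^{-2}$ and set $A=1$, keeping $A^n$ and $A^{2z}$ as variables. Up to a monomial, $\partial$ becomes multiplication by a quadratic polynomial in $A^{4z}$. Its discriminant is, up to a square, the Gram determinant of the tetrahedron [L1, proof of Proposition 3.1]. This determinant is not a square. Hence the quotient has dimension two, and at $A=1$ it is a quadratic field extension.

Let $d$ be the shift that raises $T_1$ by one, lowers $T_2$ by one and fixes the other half-sums. At $A=1$ it multiplies the summand by a Möbius function of $A^{4z}$, which generates that field. So there is a relation $c_0p_0+c_1p_d+p_{2d}\equiv0$. Its coefficients are regular at $A=1$, and there $t^2+c_1t+c_0$ is irreducible.

We have $R(n)\ne0$, since the term with the largest $z$ has strictly largest degree in $A$. If summation were not injective, then $R(n+d)=r(n)R(n)$ with $r$ rational. This gives $c_0+c_1r(n)+r(n)r(n+d)=0$. So $r$ is regular at $A=1$ and yields a rational root of $t^2+c_1t+c_0$, a contradiction. ∎

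### 4.2. Links

Let $DM$ be the double of $M$. If $M$ is not orientable, let $DM$ be instead the boundary of the interval bundle over $M$ with orientable total space. In $DM$, an edge $e$ lifts to a knot $K_e$, a face to a pair of pants, and a tetrahedron to a handlebody of genus three.

Surgery on the knots $K_e$, framed by the pants, gives a connected sum of copies of $S^1\times S^2$, with dual knots $L_e$. The pants close up to spheres. Cutting along these spheres leaves one tetrahedral graph in a 3-sphere for each $\Delta$. See [Ro, CT, Y].

By a *link* we mean a framed link $y\subset DM\setminus\bigcup K_e$ whose projection to $M$ is null-homologous modulo $2$. Let $W_y(n)$ be $\prod_e\langle n_e\rangle$ times the Kauffman bracket of $y\cup\bigcup L_e$, with $L_e$ colored by $n_e$. It is supported on one coset of the lattice of even colorings.

In each handlebody choose a smaller concentric handlebody disjoint from $y$, its *core*. Inserting a skein in the core of $\Delta$ replaces $R$ by a function $v_\Delta$. The Hopf pairing between complementary handlebodies is nondegenerate [BHMV]. So $v_\Delta$ can take arbitrary values on any finite set of admissible colorings.

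**Lemma 4.2.** *For large $n$ in its coset, and with arbitrary skeins in the cores,*
$$W_y(n)=\prod_e\langle n_e\rangle\prod_f\Theta(n_f+d_f)\sum_dr_d(A,A^n)\prod_\Delta v_\Delta(n_\Delta+d_\Delta).\tag{4.2}$$
*The sum is finite and the $r_d$ are rational. Apart from functions of $A$, their denominators are products of factors $[n_e+j]$ and $[(\pm n_e\pm n_{e'}\pm n_{e''}+j)/2]$, where $e,e',e''$ bound a face. The same holds if some arcs of $y$ end on the $L_e$.*

*Proof.* At each sphere, fuse the strands of $y$ successively into one of the three colored strands. Then cut along the sphere, which divides by a theta net. In each $\Delta$ there remains a tetrahedral graph with arcs colored $1$. These arcs can be pushed close to the graph, since they miss the core.

The fusion, half-twist, bigon and triangle rules of [MV] remove the arcs one at a time, as in [DS, Section 2]. The coefficients of these rules are monomials times ratios of quantum integers of the stated kinds. Finally, the tetrahedral and theta nets equal $R$ and $\Theta^{-1}$ times factorials. These factorials cancel in the product, up to finitely many such quantum integers. ∎

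The *realization* of an expression of the form (4.2) is obtained by the substitution (4.1) together with $\langle n\rangle\mapsto\rho/2$, $\Theta\mapsto\theta$ and $v_\Delta\mapsto u$. Finite sums of such functions are also called realizations. Let $G_y$ be the realization of $W_y$, so that $G_\emptyset=F_{\mathcal T}$. We use four facts.

* An identity between expressions (4.2) that holds for all $v_\Delta$ is an identity between their coefficients. So it passes to the realizations.
* Moving $y$ through a core does not change $G_y$. This is Lemma 4.1, applied to that tetrahedron with its six colors independent.
* Adding a meridian of $L_e$ to $y$ multiplies $G_y$ by $-A^{2n_e+2}-A^{-2n_e-2}=2\cosh(2\pi bP_e)$.
* In the strip, a realization divided by $\prod_e\sinh(2\pi P_e/b)$ can have poles only at $P_e=\mathbf ijb/2$ with $|j|\le j_0$. Here $j_0$ does not depend on $b$. Indeed, the face factors in Lemma 4.2 are multiples of $\cosh\pi b(\pm P_e\pm P_{e'}\pm P_{e''}+O(b))$.

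A realization is *regular* if the quotient in the last fact has no poles.

**Lemma 4.3.** *If $y'$ is obtained by passing a strand of $y$ through $K_e$, then $G_y-G_{y'}=(\tau_e-1)\psi$ for a realization $\psi$.*

*Proof.* The move is a handle slide over $L_e$. Fuse the strand of $y$ with a short arc of $L_e$. This gives $W_y=E_++E_-$, where the short arc has color $n_e\pm1$ in $E_\pm$. Including the factor $\langle n_e\rangle$, the fusion coefficient is $\langle n_e\rangle\langle n_e\pm1\rangle$ divided by a theta net. It is symmetric in the two colors.

Fusing the strand of $y'$ with the complementary arc therefore gives $W_{y'}(n)=E_+(n-e)+E_-(n+e)$. Both identities pass to the realizations, and we subtract them. ∎

**Lemma 4.4.** *Give each tetrahedron hyperideal angles, with total angle $\vartheta_e$ at $e$. For $|\mathrm{Im}\,P|\le1$, a realization $G$ satisfies*
$$|G(P)|\le C_b\exp\sum_e\big((2\pi-\vartheta_e)Q+C\big)|P_e|$$
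*at any fixed distance from its poles. If $G$ is regular, this holds for all such $P$.*

*Proof.* By (2.1), $|\{P\}_b|\le C_be^{CQ|P|}$ in the strip. Let $P_0$ be real and let $\omega$ be a real unit vector. Apply the three-lines theorem to $\{P_0+z\omega\}_be^{-z^2}$ on $0\le\mathrm{Im}\,z\le c/b$. It shows that (B2) persists at bounded imaginary parts, up to a factor $C_be^{C|P|}$.

The factors $\theta^{\pm1/2}$ and $r_d$ are bounded by $C_be^{C|P|}$ away from the poles, and $|\rho|\le4e^{2\pi Q|P_e|}$. For regular $G$, apply the maximum principle in each variable. ∎

## 5. Topological invariance

**Proposition 5.1.** *Let $\mathcal T'$ be obtained from $\mathcal T$ by a 2-3 or a 0-2 move. Let $G_y$ be a link weight on $\mathcal T'$ that is regular and even in each variable. Then the new variables can be integrated out one at a time, with decay at rate $\epsilon/b$ at each step. The result is a regular even link weight $G_{y_0}$ on $\mathcal T$. If $y$ is empty, so is $y_0$.*

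We begin with a reduction common to both moves. Let $P$ be the variable of the inner edge of the bipyramid or pillow. The bipyramid or pillow lifts to a handlebody in $DM$. Choose a smaller concentric handlebody that contains the inner knot and the cores of the tetrahedra involved.

Isotope $y$ to a link $y_0$ outside this smaller handlebody, crossing no $K_e$ other than the inner knot. By Lemma 4.3,
$$G_y=G_{y_0}+(\tau_P-1)\psi.\tag{5.1}$$
Apply the fusion rules to the graph dual to the boundary of the bipyramid or pillow. This gives
$$G_{y_0}=\sum_dc_d\,\tau^d\Pi.\tag{5.2}$$
Here $\Pi$ is $\frac\rho2\theta\theta\theta\,uuu$ for the bipyramid and $\frac\rho2\theta\theta\,uu$ for the pillow. The operator $\tau^d$ shifts the boundary labels of $\Pi$. The coefficient $c_d$ depends neither on $P$ nor on how the inside is triangulated.

Neither $G_y$ nor $G_{y_0}$ has poles in $P$ in the strip. The function $\psi$ has only finitely many there, all within $O(b)$ of the origin. Its highest pole would survive in $(\tau_P-1)\psi$. So $\psi$ has no poles in $P$.

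### 5.1. The 2-3 move

In each of the three tetrahedra, take the angle $\pi-\frac12$ at the inner edge and small angles elsewhere. By Lemma 4.4, $G_y$ decays at rate $1/b$ in $P$. So its integral is even and remains holomorphic after division by $\prod_e\sinh(2\pi P_e/b)$.

For generic values of the other variables, $\psi$ decays in the same way. Hence $\int(\tau_P-1)\psi\,dP=0$. By (5.2) and the analytic continuation of (B3),
$$\int G_y\,dP=\sum_dc_d\,\tau^d(\theta\,uu).$$
This is the weight of $y_0$ on $\mathcal T$. ∎

### 5.2. The 0-2 move

The move splits an edge into two edges, with variables $X$ and $Y$. Each is opposite to $P$ in one tetrahedron of the pillow. We keep $X$ and integrate out $P$ and then $Y$. Let $Z$ denote the remaining variables. The four side labels of the pillow may coincide with $X$ or $Y$.

Consider the region where $\mathrm{Re}\,P\ge C_b(1+|(X,Y,Z)|)$, $|\mathrm{Im}\,P|\le10/b$, and $(X,Y,Z)$ lies in the strip. Write $O[\omega]$ for a function bounded there by $C_b|P|^2e^{\omega\,\mathrm{Re}P+C_b|(X,Y,Z)|}$. Let $\mu$ be the shift $P\mapsto P+\mathbf i/b$.

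**Lemma 5.2.** *Put $U=e^{\pi QP}u(P,Y,\dots)$, $\lambda=e^{2\pi Y/b}$ and $\eta=\mathrm{Im}\,Y$. Then*
$$U=O[2\pi|\eta|],\qquad(\mu-\lambda)(\mu-\lambda^{-1})U=O[2\pi|\eta|-\tfrac\pi{2b}],$$
*and $(\mu-\lambda^{\pm1})U=O[-\pi|\eta|]$ when $\pm\eta\ge0$.*

*Proof.* In the integrand of $u$, group the four factors that contain $P$ and the four that do not. This gives $U=\int\Psi_0(v)\Psi_1(P-v)\,dv$.

By (2.1), $\Psi_0(v)$ and $\Psi_1(v)$ are asymptotic to multiples of $e^{-2\pi\mathbf iYv}$ and $e^{2\pi\mathbf iYv}$ as $v\to+\infty$. As $v\to-\infty$ they decay at rate at least $2\pi(Q-|\eta|)$. By the functional equation, the shift $v\mapsto v+\mathbf i/b$ multiplies them by $\lambda$ and $\lambda^{-1}$ respectively, up to a factor $1+O(e^{-2\pi\mathrm{Re}\,v/b})$.

For complex $P$, let the contour follow $\mathbb R$ up to a point $v_0\in[\frac14\mathrm{Re}P,\frac34\mathrm{Re}P]$, move vertically to height $\mathrm{Im}\,P$, and continue horizontally. For $0<\mathrm{Re}\,v<\mathrm{Re}\,P$, the integrand has size $e^{2\pi\eta\,\mathrm{Re}(2v-P)}$. This gives the first estimate.

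Split $U=I_-+I_+$ at $v_0$, and work up to errors $O[2\pi|\eta|-\frac\pi{2b}]$. Then $\mu-\lambda^{-1}$ kills $I_-$, and
$$(\mu-\lambda)I_+=\lambda\int_{v_0-\mathbf i/b}^{v_0}\Psi_0(v)\Psi_1(P-v)\,dv.$$
The right side is again killed by $\mu-\lambda^{-1}$. This gives the second estimate.

If $\eta\le0$, take $v_0=\frac34\mathrm{Re}\,P$. Then $I_+=O[-\pi|\eta|]$, which gives the third estimate. The case $\eta\ge0$ is symmetric. ∎

**Lemma 5.3.** *Let $G$ be a realization on $\mathcal T'$ such that $G/\sinh(2\pi Y/b)$ has no poles in $P$ or $Y$. Let $\frac12\le\eta\le c/b$. Let $g$ be holomorphic on $|\mathrm{Im}\,Y|\le\eta$, with $|g|\le e^{-K|Y-a|}$ for a large $K$ depending on $b$. Suppose that $P,X,Z$ have imaginary parts at most $2$ in absolute value, and that $X$ and the coordinates of $Z$ are at distance at least $b/10$ from $\mathbf ib\mathbb Z/4$. Then*
$$\Big|\int Gg\,dY\Big|\le C_b\exp\Big(-\big(\pi\eta-2\pi|\mathrm{Im}X|-Cb\big)|P|+C_b\big(|a|+|X|+|Z|\big)\Big).$$

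*Proof.* We treat $P\to+\infty$; the other end is handled in the same way. By the decay of $g$, only the part $|\mathrm{Re}\,Y|\le\mathrm{Re}\,P/C_b$ of the contour matters, and we move only that part.

Split each $r_d$ into its even and odd parts in $A^{n_P}$. Each term of $G$ is then $U(P,X)U(P,Y)$, with arguments shifted by $O(b)$, times a coefficient of size $O[Cb]$. The shift $\mu$ multiplies this coefficient by $\pm1+O[-2\pi/b]$.

Write $U=U^++U^-$, where
$$U^\pm=\mp\frac{(\mu-\lambda^{\pm1})U}{\lambda-\lambda^{-1}}.$$
Applying this to $U(P,Y)$ in every term gives $G=G^++G^-$. Start from the contour $\mathrm{Im}\,Y=b/4$, and move it to within $O(b)$ of $\mathrm{Im}\,Y=\pm\eta$ for $G^\pm$. On the new contours, Lemma 5.2 gives the stated bound.

It remains to bound the residues at the points $Y_0\in\mathbf ib\mathbb Z/2$. Work on the circle $|Y-Y_0|=b/50$, and put $\lambda_X=e^{2\pi X/b}$. Each term of $G$ is a sum of approximate eigenfunctions of $\mu$, with eigenvalues among the eight numbers $\pm\lambda_X^{\pm1}\lambda^{\pm1}$. The function $G^-$ collects those containing $\lambda^{+1}$.

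Let $p$ be the interpolation polynomial that equals $\sinh(2\pi Y/b)$ at these four eigenvalues and $0$ at the other four. Inside the circle, two eigenvalues collide only at $Y_0$, where $\lambda=\lambda^{-1}$. There $\sinh(2\pi Y/b)$ vanishes, so the coefficients of $p$ are holomorphic in the disc. By Lemma 5.2,
$$G^-=p(\mu)\frac G{\sinh(2\pi Y/b)}+O\big[2\pi\eta-\tfrac\pi{2b}+2\pi|\mathrm{Im}X|+Cb\big].$$
The first term is holomorphic in the disc. The error satisfies the stated bound, since $3\eta\le1/(2b)$. The residue of $G^+$ is minus that of $G^-$. ∎

*Proof of Proposition 5.1 for the 0-2 move.* Apply Lemma 5.3 to $G_y$ with $\eta=c/b$, and use the maximum principle in $X$ and $Z$. It follows that $G_y$ decays at rate $\epsilon/b$ in $P$. Moreover,
$$G^\flat(g)=\int\!\Big(\int G_yg\,dY\Big)dP$$
is holomorphic in $X$ and $Z$, even after division by their factors $\sinh(2\pi\,\cdot\,/b)$. The same holds with the roles of $X$ and $Y$ exchanged.

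For $g$ divisible by $\rho(Y)$, (B4) gives
$$\int\!\Big(\int\Pi g\,dY\Big)dP=\frac{g(X)}{\rho(X)\,\theta\theta}+(\text{a multiple of }g(-X)).\tag{5.3}$$
The factors $\theta\theta$ belong to the two faces of the pillow at $X$. By Lemma 5.3, this identity continues analytically in $X$ and in the side labels. It stays valid when a side label depends on $Y$. To see this, write that dependence as a Cauchy integral over $\mathrm{Im}\,\sigma=\pm1$ with kernel $e^{-(\sigma-Y)^2}/(\sigma-Y)$, and use Lemma 5.3 with $\eta=\frac12$.

Let $w(Y)$ be a high power of $\prod_{|j|\le j_0}\sinh2\pi b(Y-\mathbf ijb/2)$. If $w$ divides $g$ and $X,Z$ are generic, then Lemma 5.3 applies to $w\psi$. So the last term of (5.1) integrates to zero, and $G^\flat(g)$ is given by (5.2) and (5.3).

Enlarging $j_0$ if necessary, put
$$\Lambda=\prod_{\pm,\,|j|\le j_0}\sinh\pi b\big(Y\mp X-\tfrac{\mathbf ijb}2\big),\qquad\mathcal E=\prod_{\pm,\,|j|\le j_0}\big(1-e^{-(Y\mp X-\mathbf ijb/2)^2}\big).$$
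Then $G^\flat(\Lambda wg)=0$ for all $g$. After integration against a test function in $X$, the $P$-integral of $\Lambda G_y$ is a holomorphic function of $Y$. So we may cancel $w$, and $G^\flat(\Lambda g)=0$ for all $g$.

The quotient $\mathcal E/\Lambda$ is holomorphic and bounded in the strip. Hence $G^\flat(g)=G^\flat((1-\mathcal E)g)$. The function $1-\mathcal E$ has Gaussian decay away from $Y=\pm X$. Therefore $\int G_y\,dP$ decays at every rate in $Y$, and its integral over $Y$ is $G^\flat(1-\mathcal E)$. This function is even and has the required regularity.

It remains to identify it. For generic $X$ and $Z$, choose $g$ divisible by $w$, equal to $1$ at the points $X+\mathbf ijb/2$ and equal to $0$ at the points $-X+\mathbf ijb/2$, for $|j|\le j_0$. Since $G_y$ is even in $Y$, we have $G^\flat(1-\mathcal E)=2G^\flat(g)$.

The discrete orthogonality relation is
$$\sum_{n_P}\langle n_P\rangle\,\Theta\Theta\,RR=\frac{\delta_{n_X,n_Y}}{\langle n_X\rangle\,\Theta\Theta}.$$
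Comparing it with (5.3) shows that $2G^\flat(g)$ is the realization of $\sum_{n_Y}\sum_{n_P}W_{y_0}$, with arbitrary skeins in the cores of the old tetrahedra.

At a root of unity of large order, these two summations perform surgery on the two corresponding knots $L_e$ [BHMV, Ro]. This undoes the surgeries on the two knots $K_e$. So the sum is a constant multiple of the weight $W_{y_0}$ on $\mathcal T$, and the empty link shows that the constant is $1$. The identity holds at infinitely many roots of unity, hence for generic $A$. Thus $G^\flat(1-\mathcal E)$ is the weight $G_{y_0}$ on $\mathcal T$. ∎

### 5.3. Proof of Theorem 1.1

Let $\mathcal T$ be obtained from each of $\mathcal T_1$ and $\mathcal T_2$ by 2-3 and 0-2 moves [Ma; Am, Theorem 3.1]. Put $F=F_{\mathcal T}$. By (2.1), $F$ is a family without poles in $b$.

*Holonomicity.* Write $F=\int\Phi(P,v)\,dv$, with one variable $v$ for each tetrahedron. A shift by $\mathbf ib$ in any variable multiplies $\Phi$ by a ratio of products of sines, with coefficients in $\overline{\mathbb Q}(q^{1/8})$. The words of length at most $N$ multiply $\Phi$ by rational functions of the $x^{1/2}$. These have a common denominator of degree $O(N)$ and numerators of degree $O(N)$.

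So $\Phi$ generates a holonomic module, and so does its class modulo the $\delta_v$. The annihilator of this class has finitely many generators. For small $b$, integration over $v$ shows that they kill $F$. By analyticity, they kill the distribution $F$ for every $b>0$. Hence $F$ is $\mathcal A$-holonomic over $\mathbb M$, and also at each $b$ for which $q$ is transcendental. The symmetry $b\mapsto b^{-1}$ gives the same for $\tilde{\mathcal A}$.

*Admissibility.* For $i=1,2$, order the variables so that integration first undoes the moves from $\mathcal T_i$ to $\mathcal T$, and then runs over the edges of $\mathcal T_i$. Fix $k\in\mathbb Z^E$ and integrate $x^kF$ in this order, for small $b$.

At each move, evenness lets us replace the monomials in the new variables by polynomials in $2\cosh(2\pi bP_e)$. This amounts to adding meridians. By Proposition 5.1, there is decay at rate $\epsilon/b$ at each step. We end with a monomial times a combination of regular link weights on $\mathcal T_i$.

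Now increase all angles of an angle structure on $\mathcal T_i$ slightly. They remain hyperideal, and every $\vartheta_e$ exceeds $2\pi$. By Lemma 4.4, the remaining integrand decays at rate $\epsilon/b$ in all variables at once.

Apply Lemma 3.5 successively, for each of the countably many $k$. It shows that both orderings are $\tilde q$-admissible for generic $b$. By the symmetry $b\mapsto b^{-1}$, both are also $q$-admissible for generic $b$.

*Conclusion.* For $k=0$ and small $b$, undoing the moves gives $F_{\mathcal T_i}$. This is an identity of families, so it holds for the regularized integrals at generic $b$. By (B2), $F_{\mathcal T_i}$ decays exponentially for every $b>0$. So the remaining regularized integrals are ordinary ones, and for the $i$-th ordering
$$\mathcal I(F)=\tilde{\mathcal I}(F)=\mathrm{TV}_b(M,\mathcal T_i).$$
Apply Theorem 3.4 with $\mathcal I$ taken in the first ordering and $\tilde{\mathcal I}$ in the second. It gives $\mathrm{TV}_b(M,\mathcal T_1)=\mathrm{TV}_b(M,\mathcal T_2)$ for generic $b$. Both sides are continuous in $b$, by (B2) and dominated convergence. ∎
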